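\documentclass{article}

\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\BH}{\mathcal{B}(H)}
\newcommand{\KH}{\mathcal{K}(H)}
\newcommand{\slre}{\sigma_{lre}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{Proof}[1][Proof]{\par\noindent\underline{#1}: }{\hfill$\square$\par\medskip}

\title{Typical continuous spectrum via rank-one perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a separable infinite dimensional Hilbert space. Scherer proved that the operators with non-empty continuous spectrum are co-meager in $\BH$ for the norm topology. We give a short proof that rests on Baire's theorem and a rank-one perturbation. It also shows that the continuous spectrum of a typical operator is dense in the complement of its semi-Fredholm domain. In addition, we derive Scherer's two companion theorems from one explicit perturbation by a weighted shift: operators without eigenvalues are nowhere dense, and operators without continuous spectrum are dense.
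\end{abstract}

\section{Introduction}
{\let\thefootnote\relax\footnotetext{2020 \textit{Mathematics Subject Classification.} 47A10, 47A55, 54E52.\\
\textit{Key words and phrases.} Typical operator, continuous spectrum, point spectrum, Calkin algebra, rank-one perturbation, Peano curve.}}

Baire category gives a meaning to statements about most operators. One says that a \textit{typical} operator has a certain property if the property holds on a \textit{co-meager} set, that is, on a superset of a dense $G_\delta$-set. Eisner and M\'atrai \cite{EM} investigated typical Hilbert space operators in five topologies. For the norm topology they left open whether the point spectrum and the continuous spectrum are typically empty \cite[Problem 8.4]{EM}. Both questions were settled by Scherer \cite{Sch}, and the purpose of this note is to simplify the proofs. Topological terms for sets of operators always refer to the norm.

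After fixing notation in Section \ref{SecDef}, we prove the main theorem in Section \ref{SecCont}.

\begin{Theorem}[{\cite[Theorem 1.2]{Sch}}]
\label{ThmCont}
If $H$ is a separable infinite dimensional Hilbert space, then
\begin{equation*}
\{T\in\BH;\ \sigma_c(T)\neq\emptyset\}
\end{equation*}
contains a dense $G_\delta$-subset of $\BH$.
\end{Theorem}

The difficulty is that the required point of $\sigma_c(T)$ moves with $T$. The proof in \cite{Sch}, the only earlier one we know of, constructs this point during a Banach--Mazur game, using index changes to keep it in place and spectral measures to control the kernels in the limit. We instead choose the point in advance, for all operators at once, by a rule that ignores compact perturbations. A rank-one perturbation then does the rest. No game, spectral theorem, polar decomposition or index is needed.

Sections \ref{SecPoint} and \ref{SecDense} are independent of Section \ref{SecCont}. They treat the other two theorems from the introduction of \cite{Sch}.

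\begin{Theorem}[{\cite[Theorem 1.1]{Sch}}]
\label{ThmPoint}
For every separable Hilbert space $H\neq\{0\}$, the operators with $\sigma_p(T)=\emptyset$ form a nowhere dense subset of $\BH$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.3]{Sch}}]
\label{ThmDense}
For every separable Hilbert space $H$, the operators with $\sigma_c(T)=\emptyset$ form a dense subset of $\BH$.
\end{Theorem}

In \cite{Sch}, the last result is deduced from the Similarity Orbit Theorem of Apostol, Fialkow, Herrero and Voiculescu \cite{AFHV}. Here both results follow from a single elementary lemma.

\section{Definitions}
\label{SecDef}

Theorems \ref{ThmPoint} and \ref{ThmDense} are clear in finite dimensions, where the spectrum consists of eigenvalues. From now on $H$ is complex, separable and infinite dimensional, with inner product linear in the first variable. We write $T-\lambda$ for $T-\lambda\, id_H$.

The \textit{point spectrum} $\sigma_p(T)$ is the set of eigenvalues of $T\in\BH$. A point $\lambda\in\sigma(T)$ belongs to the \textit{continuous spectrum} $\sigma_c(T)$ if $T-\lambda$ and $(T-\lambda)^*$ are both injective or, equivalently, both have dense image. In that case $\im(T-\lambda)$ is not closed.

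Let $[T]$ be the class of $T$ in the Calkin algebra $\BH/\KH$, where $\KH$ is the ideal of compact operators. The spectrum of $[T]$ is the \textit{essential spectrum} $\sigma_e(T)$, a non-empty compact subset of $\sigma(T)$. We work with the smaller set
\begin{equation*}
\slre(T)=\{\lambda\in\mathbb{C};\ [T-\lambda]\ \textup{has neither a left nor a right inverse}\},
\end{equation*}
which depends only on $[T]$. The following facts are standard, and we include their proofs.

\begin{Lemma}
\label{LemBasic}
\leavevmode
\begin{enumerate}[(i)]
\item The set $\{(T,\lambda);\ \lambda\in\slre(T)\}$ is closed in $\BH\times\mathbb{C}$.
\item $\slre(T)$ is compact and contains $\partial\sigma_e(T)$. In particular, it is non-empty.
\item If $\lambda\in\slre(T)$, then neither $T-\lambda$ nor $(T-\lambda)^*$ is bounded below on any closed subspace of finite codimension.
\end{enumerate}
\end{Lemma}

\begin{Proof}
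Suppose that $ba=1$ in the Calkin algebra. For $a'$ close to $a$, the element $ba'$ is invertible, so $a'$ has a left inverse. If one such $a'$ is invertible, then so is $b$, and hence so is $a$. The same holds for right inverses. Thus the one-sided invertible elements form an open set that misses the boundary of the invertible group. This gives (i) and (ii).

If $A\in\BH$ is bounded below on a closed subspace $M$ of finite codimension, there is $B\in\BH$ with $BAx=x$ for all $x\in M$. Then $BA-1$ has finite rank, so $[B][A]=1=[A^*][B^*]$. Taking $A=T-\lambda$ and $A=(T-\lambda)^*$ gives (iii).
\end{Proof}

In Sections \ref{SecPoint} and \ref{SecDense}, and for one inclusion in Corollary \ref{CorDense}, we also use textbook Fredholm theory \cite[Chapter XI]{Con}. An operator $A$ is \textit{Fredholm} if $[A]$ is invertible, and \textit{semi-Fredholm} if $[A]$ has a one-sided inverse. Semi-Fredholm operators have closed image, so
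\begin{equation}
\label{EqIncl}
\sigma_c(T)\subset\slre(T).
\end{equation}
On the open set of Fredholm operators, the \textit{index} $\ind(A)=\dim\ker(A)-\dim\ker(A^*)$ is finite, locally constant, additive on products and unchanged by compact perturbations.

\section{Non-empty continuous spectrum}
\label{SecCont}

The proof of Theorem \ref{ThmCont} needs one lemma, which singles out a candidate for a point of $\sigma_c(T)$.

\begin{Lemma}
\label{LemSelect}
There is a function $\varphi:\BH\to\mathbb{C}$ such that
\begin{enumerate}[(i)]
\item $\varphi(T)\in\slre(T)$ for all $T\in\BH$,
\item $\varphi(T+K)=\varphi(T)$ for all $T\in\BH$ and $K\in\KH$,
\item the points at which $\varphi$ is continuous are dense in $\BH$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Fix a continuous surjection $\gamma:[0,\infty)\to\mathbb{C}$, obtained for instance by joining Peano curves that fill larger and larger squares. Let $\varphi(T)$ be the first point at which $\gamma$ meets $\slre(T)$:
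\begin{equation*}
\tau(T)=\min\{t\ge0;\ \gamma(t)\in\slre(T)\},\qquad \varphi(T)=\gamma(\tau(T)).
\end{equation*}
The minimum exists because $\slre(T)$ is closed and non-empty. Properties (i) and (ii) are immediate.

For $q\in\mathbb{Q}$ put $F_q=\{T;\ \tau(T)\le q\}$. This set is closed. Indeed, if $T_n\in F_q$ and $T_n\to T$, then a subsequence of $(\tau(T_n))_n$ converges to some $t\in[0,q]$, and $\gamma(t)\in\slre(T)$ by Lemma \ref{LemBasic}(i). The boundary of a closed set is nowhere dense, so by Baire's theorem the operators outside $\bigcup_{q\in\mathbb{Q}}\partial F_q$ are dense. If $T$ is such an operator and $p<\tau(T)<q$ with $p,q\in\mathbb{Q}$, then $\operatorname{int}(F_q)\setminus F_p$ is an open neighborhood of $T$ on which $p<\tau\le q$. Hence $\tau$, and with it $\varphi$, is continuous at $T$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{ThmCont}]
Write $A_T=T-\varphi(T)$. This operator is never invertible, so it suffices to show that $A_T$ and $A_T^*$ have dense image for typical $T$. We claim that for each $y\in H$ the sets
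\begin{equation*}
G_y=\{T;\ \dist(y,\im(A_T))<1\},\qquad G_y'=\{T;\ \dist(y,\im(A_T^*))<1\}
\end{equation*}
have dense interior.

Let $T$ be a point of continuity of $\varphi$ and let $\epsilon>0$. By Lemma \ref{LemBasic}(iii), $A_T$ is not bounded below, so there is $x\in H$ with $\|A_Tx\|<1$ and $\|x\|>\|y\|/\epsilon$. The operator
\begin{equation*}
K=\frac{\langle\,\cdot\,,x\rangle}{\|x\|^2}\,y
\end{equation*}
has rank at most one and satisfies $\|K\|<\epsilon$ and $Kx=y$. Since translation by $K$ leaves the function $\varphi$ unchanged, $\varphi$ is continuous at $T+K$ and $A_{T+K}=A_T+K$. Thus the function
\begin{equation*}
S\mapsto\|A_Sx-y\|
\end{equation*}
is continuous at $S=T+K$, where its value is $\|A_Tx\|<1$. So $T+K$ is an interior point of $G_y$. If $x$ is chosen for $A_T^*$ instead of $A_T$, the same computation shows that $T+K^*$ is an interior point of $G_y'$. As $\epsilon$ was arbitrary and the points of continuity of $\varphi$ are dense, the claim follows.

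Let $Y\subset H$ be countable and dense. By Baire's theorem,
\begin{equation*}
G=\bigcap_{y\in Y}\bigl(\operatorname{int}(G_y)\cap\operatorname{int}(G_y')\bigr)
\end{equation*}
is a dense $G_\delta$-set. If a subspace $M\subset H$ is not dense, then $\{y;\ \dist(y,M)>1\}$ is open and non-empty, and so it meets $Y$. For $T\in G$ the images of $A_T$ and $A_T^*$ are therefore dense, that is, $\varphi(T)\in\sigma_c(T)$.
\end{Proof}

Since we are free to choose the curve, the proof yields more.

\begin{Corollary}
\label{CorDense}
For typical $T\in\BH$, the closure of $\sigma_c(T)$ is $\slre(T)$.
\end{Corollary}

\begin{Proof}
For each closed square $Q$ with vertices in $\mathbb{Q}+i\mathbb{Q}$, construct $\varphi_Q$ as above from a curve with $\gamma([0,1])=Q$. Then $\varphi_Q(T)\in Q$ whenever $Q$ meets $\slre(T)$. There are countably many such squares, so a typical $T$ satisfies $\varphi_Q(T)\in\sigma_c(T)$ for all of them. For such $T$, every point of $\slre(T)$ lies in the closure of $\sigma_c(T)$. The other inclusion follows from \eqref{EqIncl}.
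\end{Proof}

The idea of removing kernels by compact perturbations, which leave the essential spectrum in place, is taken from \cite[Lemma 4.4]{Sch}. The ingredients of Lemma \ref{LemSelect} are classical. Taking the least parameter is a standard way to construct measurable selections (compare \cite{FM}), and the second half of the proof is Baire's argument that a semicontinuous function is generically continuous (see \cite{For} for set-valued maps). For self-adjoint operators, category proofs of the absence of eigenvalues can be found in \cite{DJMS} and \cite{Sim}.

\section{Non-empty point spectrum}
\label{SecPoint}

For the two remaining theorems we have to create eigenvalues. We do so with the following operator.

\begin{Example}
\label{ExShift}
Let $(e_n)_{n\ge1}$ be the standard basis of $\ell^2$ and define
\begin{equation*}
Ve_1=0,\qquad Ve_{n+1}=\frac{n+1}{n}\,e_n\quad(n\ge1).
\end{equation*}
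Then $\|V\|=2$, and every $z$ in the closed unit disc is an eigenvalue of $V$, with eigenvector $\sum_{n\ge1}z^{n-1}e_n/n$. Since $V$ is a compact perturbation of the backward shift, $V-z$ is Fredholm of index $1$ for $|z|<1$ and of index $0$ for $|z|>1$.
\end{Example}

\begin{Lemma}
\label{LemDiscs}
Let $T\in\BH$, $\epsilon>0$ and $\lambda_1,\dots,\lambda_m\in\slre(T)$, and let $D_j$ be the closed disc with center $\lambda_j$ and radius $\epsilon$. There is $S\in\BH$ with $\|S-T\|\le3\epsilon$ such that
\begin{enumerate}[(i)]
\item $D_1\cup\dots\cup D_m\subset\sigma_p(S)$,
\item if $|\mu-\lambda_j|\notin\{0,\epsilon\}$ for all $j$, then $[S-\mu]=[T-\mu][R_\mu]$ for a Fredholm operator $R_\mu$ whose index is the number of $j$ with $\mu\in D_j$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
Extend $\lambda_1,\dots,\lambda_m$ to a sequence $(\lambda_n)_{n\ge1}$ of period $m$. By Lemma \ref{LemBasic}(iii) we can successively choose orthonormal vectors $x_n$ with $\|(T-\lambda_n)x_n\|\le2^{-n}\epsilon$. Then
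\begin{equation*}
K=\sum_{n\ge1}\langle\,\cdot\,,x_n\rangle(T-\lambda_n)x_n
\end{equation*}
is compact and $\|K\|\le\epsilon$. For $j=1,\dots,m$, the operator $T_0=T-K$ acts as the scalar $\lambda_j$ on the closed span $H_j$ of $x_j,x_{j+m},x_{j+2m},\dots$. Let $V_j$ be a unitary copy of $V$ on $H_j$, extended by $0$ on $H_j^\perp$, and put
\begin{equation*}
S=T_0+\epsilon(V_1+\dots+V_m).
\end{equation*}
The spaces $H_j$ are mutually orthogonal, so $\|S-T\|\le3\epsilon$. On $H_j$ we have $S=\lambda_j+\epsilon V_j$, which proves (i).

Let $\mu$ be as in (ii). Since $(T_0-\mu)V_j=(\lambda_j-\mu)V_j$, we have
\begin{equation*}
S-\mu=(T_0-\mu)R_\mu,\qquad\textup{where}\quad R_\mu=1+\sum_{j=1}^m\frac{\epsilon}{\lambda_j-\mu}V_j.
\end{equation*}
Each $H_j$ reduces $R_\mu$, and there $R_\mu$ is a non-zero multiple of $V_j-(\mu-\lambda_j)/\epsilon$. On $(H_1\oplus\dots\oplus H_m)^\perp$ it is the identity. Now (ii) follows from Example \ref{ExShift} and $[T_0]=[T]$.
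\end{Proof}

\begin{Proof}[Proof of Theorem \ref{ThmPoint}]
Let $T\in\BH$ and $\epsilon>0$. A point $\lambda_1\in\sigma_e(T)$ of maximal modulus lies in $\slre(T)$ by Lemma \ref{LemBasic}(ii). On the connected set $\{\mu;\ |\mu|>|\lambda_1|\}$ the operator $T-\mu$ is Fredholm, and its index is $0$ because it is invertible for large $|\mu|$. Fix $\mu$ in this set with $|\mu-\lambda_1|<\epsilon$. Lemma \ref{LemDiscs} with $m=1$ gives $S$ such that $\|S-T\|\le3\epsilon$ and $S-\mu$ is Fredholm of index $1$. For all $S'$ near $S$ we then have $\ind(S'-\mu)=1$, and hence $\mu\in\sigma_p(S')$. So the set of operators with an eigenvalue has dense interior.
\end{Proof}

Forcing an eigenvalue through the index is also the method of \cite[Lemma 3.2]{Sch}. Only the construction of the perturbation differs.

\section{Density of operators with empty continuous spectrum}
\label{SecDense}

By \eqref{EqIncl}, continuous spectrum can occur only in $\slre$. We therefore cover this set by discs of eigenvalues.

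\medskip
\begin{Proof}[Proof of Theorem \ref{ThmDense}]
Let $T\in\BH$ and $\epsilon>0$. Cover the compact set $\slre(T)$ by finitely many closed discs of radius $\epsilon$ with centers in $\slre(T)$, and take $S$ from Lemma \ref{LemDiscs}. A point of one of the discs is an eigenvalue of $S$, so it is not in $\sigma_c(S)$. If $\mu$ lies in none of the discs, then $[T-\mu]$ has a one-sided inverse and $[R_\mu]$ is invertible. Hence $[S-\mu]$ has a one-sided inverse, and $\mu\notin\sigma_c(S)$ by \eqref{EqIncl}. Thus $\sigma_c(S)=\emptyset$ and $\|S-T\|\le3\epsilon$.
\end{Proof}

Splitting off infinite dimensional eigenspaces by a small compact perturbation, and replacing the scalars on them by operators with larger spectrum, is a familiar technique of operator approximation; see Apostol and Morrel \cite{AM} and the book \cite{Her}. Lemma \ref{LemDiscs} is an elementary instance of it, with the weights of $V$ chosen so that the boundary circles also consist of eigenvalues.

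\end{document}
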